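\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\makeatletter
\let\c@equation=\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Euclidean distortion of finite subset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

If $X$ is a metric space, write $X(n)$ for the set of non-empty subsets of
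$X$ with at most $n$ elements, equipped with the Hausdorff metric
$$
h(A,B) = \max\Bigl\{ \max_{a\in A} d(a,B) , \max_{b\in B} d(b,A) \Bigr\} .
$$
This space is glued together from the configuration spaces of at most $n$
unordered points of $X$: points which collide become a single point, and no
multiplicity is recorded. It was introduced by Borsuk and Ulam \cite{BU},
who studied its embeddings in Euclidean space when $X$ is the interval
$I=[0,1]$. In this paper, we determine how much such an embedding must
distort distances.

A map $F$ from a metric space $M$ to a normed space $W$ has
\emph{distortion} at most $D$ if there is $\lambda>0$ such that
$$
d(u,v) \le \lambda\,\|F(u)-F(v)\| \le D\,d(u,v)
\quad\text{for all $u,v\in M$.}
$$
Let $c(M,W)$ be the infimum of those $D$ for which such a map exists.
Ba\v{c}\'ak asks for the value of $c(I(n),\ell_2^m)$ as a function of $n$
and $m$ (Problem 4.15 of \cite{Bacak}). We answer this question up to a
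constant factor as soon as $m$ exceeds a constant multiple of $n$, and do
the same for finite subsets of $\R^d$.

\begin{theorem*}
Let $V$ be a finite-dimensional real normed space, and let $X\subset V$ be
a subset containing a line segment. There is a constant $C$, depending only
on $V$, such that for all $n\ge1$ and $Cn\le m\le\infty$,
$$
\sqrt{n} \le c(X(n),\ell_2^m) \le C\sqrt{n} .
$$
\end{theorem*}

Since $X(n)$ contains an $n$-dimensional cube, there is no embedding at all
when $m<n$. Thus a single map is optimal, up to constant factors, in both
distortion and dimension. The lower bound is routine, and the content of the
theorem is the upper bound.

After partial results of Borovikova, Ibragimov and Yousefi \cite{BIY},
Kovalev \cite{Kovalev} proved that $\R^d(n)$ has a bi-Lipschitz embedding in
a Euclidean space; for $d=1$, the dimension of his target is of order $n!$.
Backurs and Sidiropoulos \cite{BS} constructed an embedding whose distortion
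and dimension are both $n^{O(n+d)}$. Earlier, Farach-Colton and Indyk
\cite{FI} had found embeddings in $\ell_\infty^m$ of distortion close to
$1$. In their work, $X$ is finite, and $m$ grows with the logarithm of the
ratio between the largest and the smallest distance in $X$, so the result
does not apply to the interval.

Our method also gives the order of the distortion in every $\ell_p$. The
results are as follows.
$$\begin{tabular}{|c|c|c|} \hline
target & least distortion & attained in dimension \\ \hline
$\ell_p$, $1\le p\le2$ & of order $n^{1/2}$ & $O(n)$ \\[3pt]
$\ell_p$, $2<p<\infty$ & of order $n^{1/p}$ & $O(n^2)$ \\[3pt]
$\ell_\infty$ & at most $42$ & $O(n^2)$ \\ \hline
\end{tabular}$$
The bound in the last row depends neither on $n$ nor on $V$. If $V$ is
replaced by an infinite-dimensional Hilbert space, we still obtain the
correct exponent: $c(\ell_2(n),\ell_2)=n^{1/2+o(1)}$.

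The upper bounds all follow from Theorem \ref{sparse}, which embeds the
space of finite subsets of $V$ in $\ell_\infty$ in such a way that $V(n)$
lands in a union of $C^n$ coordinate subspaces, each of dimension at most
$Cn$. The coordinates describe a finite set near the places and scales at
which its clusters merge, and there are $O(n)$ of these. The difficulty is
that they may occur anywhere, among infinitely many places and scales. We
relabel them by points of a hyperbolic space. The labels vary in a Lipschitz
manner with the finite set, and the scales at which no merging occurs are
skipped.

We make no attempt to optimize the constants, and we leave open the range
$n\le m<Cn$. We also do not know whether dimension $O(n)$ suffices when
$p>2$.

\subsection*{Outline of the paper}
In Section 1, we count the clusters of a finite set, and construct a family
of functions which recover the Hausdorff metric and of which only $O(n)$ are
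non-zero at any point of $V(n)$.

Section 2 contains the construction of the labels, which we call addresses.
These two ingredients are combined in Section 3.

In Section 4, we deduce the bounds in the table, and in Section 5, we treat
finite subsets of Hilbert space.

\section{The combinatorics of clusters}

Throughout Sections 1--4, $V$ is a fixed non-zero real normed space of
finite dimension, and $V(\infty)=\bigcup_nV(n)$. We write $t_+=\max\{t,0\}$.
If $u:V\to\R$ is $L$-Lipschitz, then so is the function
$A\mapsto\max_{a\in A}u(a)$ on $V(\infty)$; we use this without further
comment.

\subsection{Cells}
Choose a lattice $\Lambda\subset V$ such that every point of $V$ lies within
distance $1/100$ of $\Lambda$. A \emph{cell} is a pair $Q=(x,j)$ with
$j\in\Z$ and $x\in2^j\Lambda$; its \emph{radius} is $r=r_Q=2^j$.

\begin{definition}
Let $K\ge12$. The cell $Q=(x,j)$ is \emph{$K$-active} for $A\in V(\infty)$
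if there are points $a,a'\in A$ such that
$$
\|a-x\| < r \quad\text{and}\quad 2r < \|a'-x\| < Kr .
$$
It is \emph{active} if it is $12$-active.
\end{definition}

A cell which is $K$-active for $A$ remains so when $A$ or $K$ is enlarged.
The next lemma is a form of the familiar fact that the compressed tree of
clusters of a finite set has linear size; compare Har-Peled and Mendel
\cite{HM}. The ordering used in its proof is due to Gonzalez
\cite{Gonzalez}.

\begin{lemma} \label{count}
If $A\in V(n)$, at most $Cn$ cells are $K$-active for $A$, where $C$ depends
only on $V$, $\Lambda$ and $K$.
\end{lemma}
\begin{proof}
List the points of $A$ as $a_1,a_2,\dots$, choosing each $a_l$ with $l\ge2$
so as to maximize
$$
t_l = d(a_l,\{a_1,\dots,a_{l-1}\}) ,
$$
and set $t_1=\infty$. The sequence $t_l$ is non-increasing.

Let $Q=(x,j)$ be $K$-active, with points $a$ and $a'$ as in the definition,
and let $l_0$ be the last index such that $t_{l_0}>r/2$. Every point of $A$
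lies within $r/2$ of one of $a_1,\dots,a_{l_0}$. Choose such a point for $a$
and one for $a'$. They are distinct, because $\|a-a'\|>r$; call them $a_k$
and $a_l$, with $k<l\le l_0$. Both lie within $(K+\frac12)r$ of $x$, and so
$$
r/2 < t_l \le \|a_k-a_l\| \le (2K+1)r
\quad\text{and}\quad \|a_l-x\| \le (K+\tfrac12)r .
$$
For given $l$, the first condition leaves boundedly many values of $j$, and
for each of these, the second leaves boundedly many $x\in2^j\Lambda$.
\end{proof}

\subsection{Recovering the Hausdorff metric}
To a cell $Q=(x,j)$, we associate the function
$$
f_Q(A) = \min\Bigl\{ \max_{a\in A}\bigl(r-\|a-x\|\bigr)_+ ,\;
\max_{a\in A}\bigl(5r-\bigl|\,\|a-x\|-7r\bigr|\bigr)_+ \Bigr\} .
$$
It is $1$-Lipschitz, takes values in $[0,r]$, and is non-zero exactly when
$Q$ is active for $A$. We always have $f_Q(A)\le(r-d(x,A))_+$, and
\begin{equation} \label{exact}
f_Q(A) = (r-d(x,A))_+ \quad\text{if $3r\le\|a'-x\|\le11r$ for some
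$a'\in A$.}
\end{equation}
Choose also a finite set $\Phi$ of linear functionals on $V$ of norm $1$
such that $\max_{\phi\in\Phi}\phi(v)\ge\frac34\|v\|$ for all $v\in V$, and
define the $1$-Lipschitz functions
$$
s_\phi(A) = \max_{a\in A}\phi(a) .
$$

\begin{proposition} \label{detect}
If $A,B\in V(\infty)$, then one of the functions $s_\phi$ and $f_Q$ takes
values at $A$ and $B$ which differ by at least $h(A,B)/21$.
\end{proposition}
\begin{proof}
Let $h=h(A,B)>0$. Exchanging $A$ and $B$ if necessary, we may choose
$a\in A$ and $b\in B$ with $\|a-b\|=d(a,B)=h$.

If every point of $A$ lies within $h/2$ of $a$, choose $\phi\in\Phi$ with
$\phi(b-a)\ge3h/4$. Then $s_\phi(B)-s_\phi(A)\ge h/4$.

Otherwise, let $a'$ be the point closest to $a$ among those points of $A$
whose distance from $a$ exceeds $h/2$. Choose $r=2^j$ such that
$$
5r \le \|a'-a\| < 10r ;
$$
in particular, $r>h/20$. There are now two cases.

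Suppose that $r\le4h$. Choose $x\in2^j\Lambda$ within $r/100$ of $a$, and
let $Q=(x,j)$. By \eqref{exact}, $f_Q(A)\ge0.99\,r$. Since
$d(x,B)\ge h-r/100$, we have $f_Q(B)\le(1.01\,r-h)_+$. Therefore
$$
f_Q(A)-f_Q(B) \ge \min\{0.99\,r,\;h-0.02\,r\} \ge h/21 .
$$

Suppose that $r>4h$. We view $a$ from a distant point in the direction of
$b$. Let $\lambda=2h/r<1/2$, choose $x\in2^j\Lambda$ of the form
$$
x = a + \lambda^{-1}(b-a) + e , \quad \|e\|\le r/100 ,
$$
and let $Q=(x,j)$. Then $0.49\,r\le\|x-a\|\le0.51\,r$. From the identity
$x-b=(1-\lambda)(x-a)+\lambda e$, we obtain
$$
\|x-b\| \le \|x-a\| - 0.48\,\lambda r = \|x-a\| - 0.96\,h .
$$
There is a point of $B$ within $h<r/4$ of $a'$, and its distance from $x$
lies between $3r$ and $11r$. Hence, by \eqref{exact},
$$
f_Q(B) \ge r-\|x-a\|+0.96\,h .
$$
On the other hand, a point of $A$ either lies within $h/2$ of $a$, or is at
distance at least $5r$ from $a$, and thus more than $4r$ from $x$. It
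follows that $f_Q(A)\le r-\|x-a\|+h/2$, so that
$f_Q(B)-f_Q(A)\ge0.46\,h$.
\end{proof}

Lemma \ref{count} and Proposition \ref{detect} already embed $V(n)$ in
infinite-dimensional Hilbert space with distortion $O(\sqrt n)$. (A
decomposition by place and scale is also used by Bate and Garcia Pulido
\cite{BG}, to embed spaces of tuples with a partial transportation metric in
Hilbert space.) The next two sections are needed to control the dimension.

\section{Addresses in hyperbolic space}

We begin with the motivation for the construction. To reach a
finite-dimensional target, we must store the functions $f_Q$ for many
different cells in one coordinate. The obvious plan is to identify cells
whose scales and positions are congruent modulo fixed periods. However, two
small clusters which are far apart may then occupy the same coordinates, and
we can no longer tell which is which. They should be distinguished by the
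routes which lead to them in the tree of clusters. We record such a route by
a nested sequence of balls in a fixed normed space, letting the ball shrink
only at those scales where the route passes a branching.

The formula for the centres of these balls is an adaptation of Assouad's
embedding \cite{Assouad}; the passage from that embedding to hyperbolic
space goes back to Bonk and Schramm \cite{BoS}. Here, unlike in those
papers, the amplitudes in the series depend on a finite set $A$.

\subsection{The space of balls}
Let $E=\C^{\Phi\times\Z/20}$, with the maximum norm. Let
$\HH=E\times(0,\infty)$, with base point $o=(0,1)$; we think of
$(z,\rho)\in\HH$ as the ball of centre $z$ and radius $\rho$. Define the
length of a piecewise smooth path in $\HH$ to be
$$
\int \frac{\max\{\|\dot z\|,|\dot\rho|\}}{\rho}\,dt ,
$$
and let $\delta$ be the associated metric. Along a path of length $t$, the
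coordinate $\rho$ changes by a factor of at most $e^t$. Thus, if
$t=\delta((z,\rho),(z',\rho'))$, then
\begin{equation} \label{hyperbolic}
|\log(\rho'/\rho)| \le t \quad\text{and}\quad \|z'-z\| \le (e^t-1)\rho .
\end{equation}
In particular, balls in $\HH$ are totally bounded. The maps
$(z,\rho)\mapsto(\lambda z+v,\lambda\rho)$, for $\lambda>0$ and $v\in E$,
form a transitive group of isometries. Consequently, the cardinality of a
$1$-separated subset of a ball in $\HH$ is bounded in terms of the radius of
the ball and $E$.

\subsection{Construction of the addresses}
From now on, let $K=2^{1100}$, and let
$$
\tau(t) = \bigl(\min\{1,\,t-3,\,K-1-t\}\bigr)_+ .
$$
This function is $1$-Lipschitz, equals $1$ on $[4,K-2]$, and vanishes
outside $(3,K-1)$. For $i\in\Z$, $x\in V$ and $A\in V(\infty)$, put
$$
\alpha_i(x,A) = \max_{a\in A} \tau\bigl(2^{-i}\|a-x\|\bigr) \in [0,1] .
$$
For given $x$ and $A$, this vanishes for all large $i$. Let $\psi_i(x)$ be
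the unit vector of $E$ whose coordinate with index $(\phi,i\bmod20)$ equals
$$
\exp\bigl(\sqrt{-1}\;2^{-i-2}\phi(x)\bigr) , \quad \phi\in\Phi ,
$$
and whose other coordinates vanish. Suppressing the arguments $x$ and $A$,
we define
\begin{equation} \label{address}
\rho_j = \exp\Bigl(-\frac14\sum_{i>j}\alpha_i\Bigr) , \qquad
z_j = \sum_{i>j} (\rho_i-\rho_{i-1})\,\psi_i ,
\end{equation}
and $\theta_j(x,A)=(z_j,\rho_j)\in\HH$. The \emph{address} of the cell
$Q=(x,j)$ with respect to $A$ is the point $\theta_Q(A)=\theta_j(x,A)$.

\begin{lemma} \label{Lipschitz}
The points $\theta_j(x,A)$ have the following properties:
\begin{enumerate}
\item[(i)] $\theta_j(x,A)=o$ for all sufficiently large $j$;
\item[(ii)] $\delta(\theta_j(x,A),\theta_{j-1}(x,A))\le\frac14\alpha_j(x,A)$;
\item[(iii)] $\delta(\theta_j(x,A),\theta_j(x',A'))\le
2^{1-j}\bigl(\|x-x'\|+h(A,A')\bigr)$.
\end{enumerate}
\end{lemma}
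\begin{proof}
Part (i) is clear. For (ii), use the path
$(z_j+(\rho_j-\rho)\psi_j,\rho)$, where $\rho_{j-1}\le\rho\le\rho_j$; its
length is $\log(\rho_j/\rho_{j-1})=\alpha_j/4$.

To prove (iii), let $\eps=\|x-x'\|+h(A,A')$. For each $i$, interpolate
linearly over $0\le t\le1$ between $\alpha_i(x,A)$ and $\alpha_i(x',A')$,
and between $\psi_i(x)$ and $\psi_i(x')$. Then \eqref{address} defines a
smooth path from $\theta_j(x,A)$ to $\theta_j(x',A')$, along which
$$
0\le\alpha_i\le1 , \quad \|\psi_i\|\le1 , \quad
|\dot\alpha_i|\le2^{-i}\eps , \quad \|\dot\psi_i\|\le2^{-i}\eps .
$$
It follows that
$$
|\dot\rho_i|\le\tfrac14\,2^{-i}\rho_i\eps , \quad
|\dot\rho_{i-1}|\le\tfrac12\,2^{-i}\rho_i\eps , \quad
0\le\rho_i-\rho_{i-1}\le\tfrac14\rho_i .
$$
The derivative of the $i$th term of $z_j$ therefore has norm at most
$2^{-i}\rho_i\eps$. Since $e^{1/4}<4/3$, we have
$\rho_i\le(4/3)^{i-j}\rho_j$ for $i>j$, and hence
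$$
\|\dot z_j\| \le 2^{-j}\rho_j\eps\sum_{i>j}(2/3)^{i-j}
= 2^{1-j}\rho_j\eps .
$$
The same bound holds for $|\dot\rho_j|$, so the path has length at most
$2^{1-j}\eps$.
\end{proof}

\subsection{Colours}
Choose a positive integer $q$ such that all non-zero vectors of $q\Lambda$
have norm at least $2^{1100}$. The \emph{colour} of the cell $(x,j)$ is the
class of $(j,2^{-j}x)$ in the finite set
$$
\Gamma = (\Z/1100) \times (\Lambda/q\Lambda) .
$$
Nearby cells are distinguished by their colours. We now show that all other
active cells are distinguished by their addresses.

\begin{proposition} \label{separate}
If $Q$ and $Q'$ are distinct cells of the same colour, both active for $A$,
then $\delta(\theta_Q(A),\theta_{Q'}(A))>130$.
\end{proposition}
\begin{proof}
Let $Q=(x,j)$ and $Q'=(x',j')$, with $j\le j'$. We write $\alpha_i$,
$\psi_i$, $\rho_i$ and $z_i$ for the quantities associated to $(x,A)$, and
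add primes for those associated to $(x',A)$.

\smallskip
\emph{Case 1: $\|x-x'\|<2^{j'+550}$.} We show that the two balls have very
different radii. Since the colours agree, we must have $j'\ge j+1100$. Let
$s=j'+550$. As $Q'$ is active, there are two points of $A$ within
$12\cdot2^{j'}$ of $x'$ whose distance from each other exceeds $2^{j'}$. One
of them, say $a$, satisfies
$$
2^{j'-1} < \|a-x\| < 2^{s+1} .
$$
Define the integer $u$ by $2^u\le\|a-x\|<2^{u+1}$, so that
$j'-1\le u\le s$. For each of the $1097$ integers $i$ with
$u-1098\le i\le u-2$, we have $4\le2^{-i}\|a-x\|<2^{1099}$, and hence
$\alpha_i=1$. All of these integers satisfy $j<i\le s$. Thus
$$
\sum_{j<i\le s}\alpha_i \ge 1097 , \qquad
\sum_{j'<i\le s}\alpha'_i \le 550 , \qquad
\sum_{i>s}|\alpha_i-\alpha'_i| \le 2^{-s}\|x-x'\| \le 1 .
$$
It follows that $\log(\rho'_{j'}/\rho_j)\ge546/4>130$, and we conclude by
\eqref{hyperbolic}.

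\smallskip
\emph{Case 2: $\|x-x'\|\ge2^{j'+550}$.} We show that the two balls are far
apart. Define the integer $s$ by
$$
8\cdot2^s \le \|x-x'\| < 16\cdot2^s ,
$$
so that $s\ge j'+547$. There is a point of $A$ within $2^{j'}$ of $x'$, and
its distance from $x$ lies between $7\cdot2^s$ and $17\cdot2^s$. The same
holds with $x$ and $x'$ exchanged. Therefore
\begin{equation} \label{full}
\alpha_i = \alpha'_i = 1 \quad\text{for $s-547<i\le s$.}
\end{equation}

Choose $\phi\in\Phi$ with $\phi(x-x')\ge\frac34\|x-x'\|$, and let
$\mu=\max\{\rho_s,\rho'_s\}$. Consider the coordinate of $z_j-z'_{j'}$ with
index $(\phi,s\bmod20)$. Only the terms of \eqref{address} with
$i\equiv s\pmod{20}$ contribute to it, and we divide them into three groups.

The terms with $i=s$ contribute $(1-e^{-1/4})(\rho_s\zeta-\rho'_s\zeta')$,
where $\zeta$ and $\zeta'$ are complex numbers of modulus $1$ whose
arguments differ by $2^{-s-2}\phi(x-x')\in[\frac32,4]$. The angle between
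$\zeta$ and $\zeta'$ is thus at least $3/2$, and this contribution has
modulus at least
$$
(1-e^{-1/4})\sin(3/2)\,\mu > \mu/5 .
$$

The terms with $i\ge s+20$ contribute a coordinate of $z_{s+19}-z'_{s+19}$.
By Lemma \ref{Lipschitz} (iii), the distance between $\theta_{s+19}(x,A)$
and $\theta_{s+19}(x',A)$ is at most $2^{-14}$. By \eqref{hyperbolic}, this
contribution has modulus at most
$$
2^{-13}\rho_{s+19} \le 2^{-13}e^{19/4}\rho_s < \mu/64 .
$$

The coefficients of the terms with $i\le s-20$ are part of a telescoping
series. By \eqref{full}, these terms contribute at most
$$
\rho_{s-20}+\rho'_{s-20} \le 2e^{-5}\mu < \mu/50 .
$$

Altogether, $\|z_j-z'_{j'}\|>\mu/10$. Since $j\le s-547$, another
application of \eqref{full} gives $\rho_j\le e^{-547/4}\mu$. By
\eqref{hyperbolic}, the distance between the two addresses is at least
$547/4-\log10>130$.
\end{proof}

The addresses of the active cells lie in a coarsely connected set of linear
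size. This is the reason that we will obtain dimension $O(n)$ in Section 4,
with no logarithmic factor.

\begin{lemma} \label{chain}
Let $P(A)\subset\HH$ consist of $o$ and the addresses $\theta_Q(A)$ of all
cells $Q$ which are $K$-active for $A$. Every point of $P(A)$ may be joined
to $o$ by a chain of points of $P(A)$, in which successive points are at
distance at most $1$.
\end{lemma}
\begin{proof}
Let $Q=(x,j)$ be $K$-active. If $\alpha_i(x,A)=0$ for all $i>j$, then
$\theta_Q(A)=o$. Otherwise, let $i>j$ be least such that $\alpha_i(x,A)>0$,
and choose $x'\in2^i\Lambda$ within $2^i/100$ of $x$. Then $d(x',A)<2^i$,
and there is a point $a'\in A$ with $3\cdot2^i<\|a'-x\|<(K-1)2^i$. Hence the
cell $Q'=(x',i)$ is $K$-active. By Lemma \ref{Lipschitz},
$$
\delta(\theta_Q(A),\theta_{Q'}(A)) \le \tfrac14+\tfrac2{100} < 1 .
$$
Since $Q'$ has larger radius than $Q$, and there are only finitely many
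$K$-active cells, repetition of this step leads to $o$.
\end{proof}

\section{The sparse embedding}

We now define our coordinates, one for each colour and each approximate
address. Let $Y$ be a maximal $1$-separated subset of $\HH$ containing $o$;
every point of $\HH$ lies within distance $1$ of $Y$. Let
$\CI=\Gamma\times Y$. For $\iota=(\kappa,y)\in\CI$, define
$$
g_\iota(A) = \max_Q\; \min\Bigl\{ f_Q(A) ,\;
\frac{r_Q}{2}\bigl(3-\delta(\theta_Q(A),y)\bigr)_+ \Bigr\} ,
$$
where $Q$ runs over the cells of colour $\kappa$. The terms of this maximum
are non-negative, and by Lemma \ref{count}, all but finitely many of them
vanish. The following theorem is our main technical result.

\begin{theorem} \label{sparse}
The map
$$
G = \bigl((s_\phi)_{\phi\in\Phi},(g_\iota)_{\iota\in\CI}\bigr) :
V(\infty) \longrightarrow \R^{\Phi\sqcup\CI}
$$
has the following properties.
\begin{enumerate}
\item[(i)] For all $A,B\in V(\infty)$,
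$$
h(A,B)/42 \le \|G(A)-G(B)\|_\infty \le h(A,B) .
$$
\item[(ii)] There is a constant $C$, depending only on $V$, and for each $n$
a family $\CS_n$ of at most $C^n$ subsets of $\CI$, each of cardinality at
most $Cn$, such that for every $A\in V(n)$, the set
$\{\iota\mid g_\iota(A)\ne0\}$ is contained in a member of $\CS_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{Lipschitz} (iii), the map $A\mapsto\theta_Q(A)$ is
$(2/r_Q)$-Lipschitz. Each $g_\iota$ is therefore a supremum of $1$-Lipschitz
functions, which proves the upper bound in (i).

For the lower bound, let $h=h(A,B)>0$. By Proposition \ref{detect}, we may
suppose, after exchanging $A$ and $B$ if necessary, that there is a cell $Q$
with
$$
f_Q(A)-f_Q(B) \ge h/21 .
$$
In particular, $Q$ is active for $A$, and $r_Q\ge h/21$. Let $\kappa$ be the
colour of $Q$, choose $y\in Y$ within distance $1$ of $\theta_Q(A)$, and let
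$\iota=(\kappa,y)$. Since $f_Q(A)\le r_Q$, we have $g_\iota(A)\ge f_Q(A)$.

We claim that no cell $Q'\ne Q$ contributes a term greater than $h/42$ to
$g_\iota(B)$. Such a cell would be active for $B$, with $r_{Q'}>h/42$ and
$\delta(\theta_{Q'}(B),y)<3$. Both $Q$ and $Q'$ would then be active for
$A\cup B$. This set lies within distance $h$ of each of $A$ and $B$, so that
\begin{align*}
\delta\bigl(\theta_Q(A\cup B),\theta_{Q'}(A\cup B)\bigr)
&\le \frac{2h}{r_Q} + \delta(\theta_Q(A),y) + \delta(y,\theta_{Q'}(B))
+ \frac{2h}{r_{Q'}} \\
&\le 42+1+3+84 = 130 .
\end{align*}
This contradicts Proposition \ref{separate}, and the claim follows. Thus
$g_\iota(B)\le\max\{f_Q(B),h/42\}$, and $g_\iota(A)-g_\iota(B)\ge h/42$.

We turn to (ii). Make $Y$ into a graph, by joining points at distance at
most $4$; its vertices have degree at most $\Delta$, for some constant
$\Delta$. If $A\in V(n)$, let $Y(A)$ be the set of points of $Y$ within
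distance $3$ of $P(A)$. Then $g_\iota(A)=0$ unless
$\iota\in\Gamma\times Y(A)$. By Lemma \ref{count}, there is an integer
$C_1$, independent of $A$ and $n$, such that $|Y(A)|\le C_1n$.

The set $Y(A)$ contains $o$, and spans a connected subgraph of $Y$. Indeed,
choose for each $p\in P(A)$ a point $y_p\in Y$ within distance $1$ of $p$.
The points $y_p$ span a connected subgraph, by Lemma \ref{chain}, and every
point of $Y(A)$ lies within distance $4$ of one of them.

By traversing a spanning tree, we see that $Y(A)$ is the set of vertices
visited by a walk of length $2C_1n$ which starts at $o$ and is allowed to
pause. There are at most $(\Delta+1)^{2C_1n}$ such walks. We may therefore
take for $\CS_n$ the family of sets $\Gamma\times Y(A)$, where $A\in V(n)$.
\end{proof}

\section{The distortion of $X(n)$ in $\ell_p^m$}

In this section, we prove the results stated in the introduction for a
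subset $X\subset V$ which contains a line segment. We start with the lower
bounds, which follow from a standard differentiation argument.

\begin{lemma} \label{lower}
We have $c(X(n),\ell_p)\ge n^{1/p}$ if $2\le p<\infty$, and
$c(X(n),\ell_p)\ge\sqrt{n/3}$ if $1\le p\le2$.
\end{lemma}
\begin{proof}
After rescaling, $X$ contains an isometric copy of $[0,4n]$. The map
$$
(u_1,\dots,u_n) \longmapsto \{4i-2+u_i\mid 1\le i\le n\}
$$
embeds the cube $(-1,1)^n\subset\ell_\infty^n$ isometrically in $X(n)$. A
Lipschitz map from this cube to $\ell_p$ is differentiable almost everywhere
(see Chapter 6 of \cite{BL}). Thus, an embedding of distortion $D$ gives
rise to a linear map $T:\R^n\to\ell_p$ with
$\|u\|_\infty\le\|Tu\|_p\le D\|u\|_\infty$.

Let $v_1,\dots,v_n$ be the images under $T$ of the standard basis, and let
$\eps_1,\dots,\eps_n$ be independent random signs. If $p\ge2$, comparison of
the $p$th and second moments in each coordinate gives
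$$
D^p \ge \EE\,\Bigl\|\sum_i\eps_iv_i\Bigr\|_p^p \ge \sum_i\|v_i\|_p^p \ge n .
$$
If $p\le2$, the inequalities of Khintchine and Minkowski give
$$
\sqrt3\,D \ge \Bigl\|\Bigl(\sum_i|v_i|^2\Bigr)^{1/2}\Bigr\|_p
\ge \Bigl(\sum_i\|v_i\|_p^2\Bigr)^{1/2} \ge \sqrt n .
$$
This proves the lemma.
\end{proof}

\subsection{Reducing the dimension}
Let $\CU_n$ be the family of unions $S\cup S'$, where $S,S'\in\CS_n$, and
let $\CI_n$ be the union of all members of $\CS_n$; this is a finite set. By
Theorem \ref{sparse}, there is an integer $k=O(n)$ such that
$$
|\CU_n| \le e^k \quad\text{and}\quad |\Phi|+|U| \le k
\quad\text{for all $U\in\CU_n$.}
$$
If $A,B\in V(n)$, then $G(A)$ and $G(B)$ are both supported in
$\Phi\sqcup U$, for some $U\in\CU_n$. In particular,
\begin{equation} \label{Hilbert}
h(A,B)/42 \le \|G(A)-G(B)\|_2 \le \sqrt k\;h(A,B) .
\end{equation}

A random linear map nearly preserves lengths on a union of few subspaces of
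small dimension. This observation is the basis of model-based compressive
sensing, where it is applied to vectors supported on subtrees of a tree
(Baraniuk, Cevher, Duarte and Hegde \cite{BCDH}). Together with Lemma
\ref{lower}, the case $p=2$ of the following result proves the theorem of
the introduction.

\begin{theorem} \label{Euclid}
There is a constant $C$, depending only on $V$, such that
$c(V(n),\ell_p^m)\le C\sqrt n$ for all $1\le p\le2$ and $m\ge Cn$.
\end{theorem}
\begin{proof}
Let $m=64k$, and let $T:\R^{\Phi\sqcup\CI_n}\to\R^m$ be a matrix with
independent standard Gaussian entries. By Theorem II.13 of Davidson and
Szarek \cite{DS}, the singular values of a given submatrix formed by at most
$k$ columns of $T$ all lie within $\sqrt k+t$ of $\sqrt m$, except with
probability at most $2e^{-t^2/2}$. Take $t=2\sqrt k$. Since
$2e^{-2k}|\CU_n|<1$, there is a matrix $T$ such that
$$
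5\sqrt k\,\|v\|_2 \le \|Tv\|_2 \le 11\sqrt k\,\|v\|_2
$$
for every vector $v$ supported in one of the sets $\Phi\sqcup U$. By
\eqref{Hilbert}, the map $T\circ G:V(n)\to\ell_2^{64k}$ has distortion at
most $93\sqrt k$.

The case $p<2$ follows from the theorem of Figiel, Lindenstrauss and Milman
\cite{FLM} that $\ell_2^m$ has a linear embedding of distortion at most $2$
in $\ell_p^{C_0m}$, where $C_0$ is an absolute constant.
\end{proof}

For $p>2$, we combine the coordinates by taking maxima over random groups of
them, a device used by Farach-Colton and Indyk \cite{FI}.

\begin{theorem} \label{hash}
There is a constant $C$, depending only on $V$, such that
$c(V(n),\ell_p^m)\le42\,(Cn)^{1/p}$ for all $2<p\le\infty$ and $m\ge Cn^2$.
\end{theorem}
\begin{proof}
Let $t=16k$, and choose maps $H_1,\dots,H_t:\CI_n\to\{1,\dots,4k\}$
independently and uniformly at random. If $\iota\in U\in\CU_n$, say that
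$H_u$ \emph{isolates} $\iota$ in $U$ if no other element of $U$ has the same
image as $\iota$. This happens with probability at least $3/4$. By
Hoeffding's inequality, the probability that fewer than $t/2$ of the maps
isolate $\iota$ in $U$ is at most $e^{-t/8}=e^{-2k}$. There are at most
$ke^k<e^{2k}$ pairs $(\iota,U)$, so we may fix the maps in such a way that
for each pair, at least $t/2$ of them isolate $\iota$ in $U$.

Let $F$ be the map whose coordinates are $t$ copies of each function
$s_\phi$, together with the functions
$$
F_{u,b}(A) = \max\{g_\iota(A)\mid H_u(\iota)=b\} , \quad
1\le u\le t , \quad 1\le b\le4k ;
$$
an empty maximum is zero. There are at most $5kt=O(n^2)$ coordinates, all
$1$-Lipschitz.

Let $A,B\in V(n)$, and choose $U\in\CU_n$ such that $G(A)$ and $G(B)$ are
supported in $\Phi\sqcup U$. If $H_u$ isolates $\iota$ in $U$, then
$F_{u,H_u(\iota)}$ agrees with $g_\iota$ at both $A$ and $B$. By Theorem
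\ref{sparse} (i), at least $t/2$ coordinates of $F(A)-F(B)$ therefore have
absolute value at least $h(A,B)/42$. Hence
$$
(t/2)^{1/p}\,h(A,B)/42 \le \|F(A)-F(B)\|_p \le (5kt)^{1/p}\,h(A,B) ,
$$
and $F$ has distortion at most $42\,(10k)^{1/p}$.
\end{proof}

\section{Finite subsets of Hilbert space}

The constant in Theorem \ref{Euclid} grows with the dimension of $V$. By
averaging over projections to a space of fixed dimension, we may remove this
dependence, at an arbitrarily small cost in the exponent.

\begin{theorem} \label{infinite}
For each $\eps>0$, there is a constant $C_\eps$ such that
$$
\sqrt n \le c(\ell_2(n),\ell_2) \le C_\eps\,n^{1/2+\eps} .
$$
\end{theorem}
\begin{proof}
The lower bound follows from Lemma \ref{lower}, applied to a line in
$\ell_2$. Choose an integer $d>1/\eps$, and let $V=\ell_\infty^d$. By
Theorem \ref{Euclid}, there is a map $F:V(n)\to\ell_2^m$ with $F(\{0\})=0$
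and
$$
h(A,B) \le \|F(A)-F(B)\|_2 \le C\sqrt n\;h(A,B) ,
$$
where $C$ depends only on $d$. If $v\in\ell_2$, let
$\gamma(v)=\sum_iv_i\xi_i$, where the $\xi_i$ are independent standard
Gaussian vectors in $\R^d$, defined on a standard probability space
$\Omega$. The coordinates of $\gamma(v)-\gamma(w)$ are independent centred
Gaussian variables of variance $\|v-w\|_2^2$.

Let $A,B\in\ell_2(n)$, and let $h=h(A,B)>0$. Pairing each point of either
set with a nearest point of the other, we bound $h(\gamma(A),\gamma(B))$ by
the largest absolute value of at most $2dn$ centred Gaussian variables, each
of variance at most $h^2$. Hence, for an absolute constant $C_0$,
$$
\EE\;h(\gamma(A),\gamma(B))^2 \le C_0\log(4dn)\,h^2 .
$$
In the other direction, we may suppose that some $a\in A$ has $d(a,B)=h$.
Let $t=(2n)^{-1/d}$. For each $b\in B$, the probability that
$\|\gamma(a)-\gamma(b)\|_\infty\le th$ is at most $t^d=1/(2n)$. With
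probability at least $1/2$, this happens for no $b\in B$, and so
$$
\EE\;h(\gamma(A),\gamma(B))^2 \ge \tfrac12(2n)^{-2/d}\,h^2 .
$$
It follows that $A\mapsto F(\gamma(A))$ maps $\ell_2(n)$ to the separable
Hilbert space $L^2(\Omega;\ell_2^m)$, with distortion at most
$C\sqrt n\,(2n)^{1/d}\sqrt{2C_0\log(4dn)}$.
\end{proof}

An embedding of a metric space $X$ in $\ell_2$ of distortion $D$ induces an
embedding of $X(n)$ in $\ell_2(n)$ of distortion $D$. This gives our final
result.

\begin{corollary}
For every metric space $X$ and every $\eps>0$,
$$
c(X(n),\ell_2) \le C_\eps\,n^{1/2+\eps}\,c(X,\ell_2) .
$$
In particular, $X(n)$ has a bi-Lipschitz embedding in $\ell_2$ if and only
if $X$ does.
\end{corollary}

We do not know whether Theorem \ref{infinite} holds with $\eps=0$.

\begin{thebibliography}{99}

\bibitem{Assouad} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$},
Bull. Soc. Math. France \textbf{111} (1983), 429--448.

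\bibitem{Bacak} M. Ba\v{c}\'ak, \emph{Old and new challenges in Hadamard
spaces}, arXiv:1807.01355.

\bibitem{BS} A. Backurs and A. Sidiropoulos, \emph{Constant-distortion
embeddings of Hausdorff metrics into constant-dimensional $\ell_p$ spaces},
Proceedings of APPROX/RANDOM 2016.

\bibitem{BCDH} R. G. Baraniuk, V. Cevher, M. F. Duarte and C. Hegde,
\emph{Model-based compressive sensing}, IEEE Trans. Inform. Theory
\textbf{56} (2010), 1982--2001.

\bibitem{BG} D. Bate and A. L. Garcia Pulido, \emph{Bi-Lipschitz embeddings
of the space of unordered $m$-tuples with a partial transportation metric},
Math. Ann. (2024).

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric nonlinear
functional analysis, Vol.\ 1}, Amer. Math. Soc., Providence, 2000.

\bibitem{BoS} M. Bonk and O. Schramm, \emph{Embeddings of Gromov hyperbolic
spaces}, Geom. Funct. Anal. \textbf{10} (2000), 266--306.

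\bibitem{BIY} M. Borovikova, Z. Ibragimov and H. Yousefi, \emph{Symmetric
products of the real line}, J. Anal. \textbf{18} (2010), 53--67.

\bibitem{BU} K. Borsuk and S. Ulam, \emph{On symmetric products of
topological spaces}, Bull. Amer. Math. Soc. \textbf{37} (1931), 875--882.

\bibitem{DS} K. R. Davidson and S. J. Szarek, \emph{Local operator theory,
random matrices and Banach spaces}, in ``Handbook of the geometry of Banach
spaces, Vol.\ I,'' North-Holland, Amsterdam, 2001, 317--366.

\bibitem{FI} M. Farach-Colton and P. Indyk, \emph{Approximate nearest
neighbor algorithms for Hausdorff metrics via embeddings}, Proceedings of
the 40th Symposium on Foundations of Computer Science, 1999.

\bibitem{FLM} T. Figiel, J. Lindenstrauss and V. D. Milman, \emph{The
dimension of almost spherical sections of convex bodies}, Acta Math.
\textbf{139} (1977), 53--94.

\bibitem{Gonzalez} T. F. Gonzalez, \emph{Clustering to minimize the maximum
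intercluster distance}, Theoret. Comput. Sci. \textbf{38} (1985), 293--306.

\bibitem{HM} S. Har-Peled and M. Mendel, \emph{Fast construction of nets in
low-dimensional metrics and their applications}, SIAM J. Comput.
\textbf{35} (2006), 1148--1184.

\bibitem{Kovalev} L. V. Kovalev, \emph{Symmetric products of the line:
embeddings and retractions}, Proc. Amer. Math. Soc. \textbf{143} (2015),
801--809; arXiv:1212.1698.

\end{thebibliography}

\end{document}
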